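\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wn}{\widehat{\nabla}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\ee}{\mathbf{e}_1}
\newcommand{\dv}{\operatorname{div}}

\title{Optimal and uniform in time pathwise estimates\\ for an effective dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_t$ solve the overdamped Langevin equation in $\R^n$, and let $\xi_t$ be the effective dynamics for its first component. Legoll, Leli\`evre and Olla bounded $\E\sup_{t\le T}|X^1_t-\xi_t|$ with a constant that grows exponentially in $T$, assuming that the mean force is one-sided Lipschitz with constant $L_b$ and that its derivative satisfies an integrability condition. We remove the integrability condition, and we show that the best constant is $\sqrt T\,(1+L_bT)^{3/2}$ up to numerical factors. For the error at time $T$, it is $\sqrt T\,(1+L_bT)^{1/2}$. We also prove bounds that are uniform in time for non-convex free energies. Under a stronger assumption on the fast variables, these bounds contain no Arrhenius factor. Quantitative averaging results follow.
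\end{abstract}

\section{Introduction}

Reduced models in molecular dynamics are mostly used to study slow events, such as transitions between metastable states. An error estimate for such a model is therefore most useful if it remains informative over long times, and if it allows the free energy to have several wells.

We consider the overdamped Langevin dynamics in $\R^n$,
\begin{equation}\label{eq:X}
dX_t=-\nabla V(X_t)\,dt+\sqrt{2\beta^{-1}}\,dW_t,
\end{equation}
which is reversible for $d\mu=\psi(x)\,dx$, with $\psi=Z^{-1}e^{-\beta V}$. The effective dynamics of Legoll and Leli\`evre~\cite{LL} for the component $X^1_t$ is
\begin{equation}\label{eq:xi}
d\xi_t=-b(\xi_t)\,dt+\sqrt{2\beta^{-1}}\,dW^1_t,\qquad \xi_0=X^1_0,
\end{equation}
where $b(\xi)=\E_\mu(\partial_1V(X)\mid X^1=\xi)$ is the mean force. In~\cite{LL}, the time marginals of $X^1_t$ and $\xi_t$ are shown to be close, uniformly in time.

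The trajectories were compared by Legoll, Leli\`evre and Olla~\cite[Proposition~3]{LLO}. Let $\rho$ be a Poincar\'e constant for the conditional measures of $\mu$ given $X^1$, and let $\kappa$ be the $L^2(\mu)$ norm of the cross derivatives of $V$. They assume that
\begin{equation}\label{eq:old-hyp}
b'\ge -L_b\qquad\text{and}\qquad C_\alpha=\E_\mu\Big(\sup_{|s|\le|X^1|}|b'(s)|^2\Big)<\infty,
\end{equation}
and their proof gives, for $X_0\sim\mu$,
\begin{equation}\label{eq:old}
\E\Big(\sup_{t\le T}|X^1_t-\xi_t|\Big)\le C(C_\alpha,L_b)\,\sqrt T\,\big(1+Te^{L_bT}\big)\,\sqrt\beta\,\frac\kappa\rho .
\end{equation}
This estimate was extended to nonlinear and vectorial reaction coordinates by Leli\`evre and Zhang~\cite{LZ}, for globally Lipschitz effective coefficients. It was extended to non-reversible dynamics by Legoll, Leli\`evre and Sharma~\cite{LLS}, and to non-stationary slow-fast systems by Pepin~\cite{Pepin}. In all these works, the constant grows at least exponentially in $T$ when the free energy is not convex. Uniform in time averaging estimates are known for the weak error~\cite{CDGOS}, and for the strong error when the averaged dynamics is contracting in mean square~\cite[Section~2]{SS}.

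\medskip

In this article we keep the setting of~\cite{LLO} and find the optimal form of~\eqref{eq:old}. The condition on $C_\alpha$ is not needed, and the constant is of order $\sqrt T\,(1+L_bT)^{3/2}$ (Proposition~\ref{prop:main}). This order is attained for all $T$ and $L_b$. Moreover, polynomial growth fails for every moment of order $p>1$, and it fails for reaction coordinates of dimension two (Proposition~\ref{prop:lower}). We then bound $\E|X^1_t-\xi_t|$ uniformly in time. If $V$ is uniformly convex in the fast variables and the cross derivatives are bounded, the free energy enters this bound only through $L_b$ and the variance of $X^1$, however high its barriers are (Proposition~\ref{prop:long}).

\medskip

The results are stated in Section~\ref{sec:not}. The upper bounds rest on three ingredients:
\begin{itemize}
\item a forward-backward martingale decomposition~\cite{LyZheng,LyZhang}, in a variant of the form used in~\cite{LLO}, together with a pathwise Gronwall lemma (Section~\ref{sec:fb});
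\item estimates on $\E|g(X^1_\tau)-g(\xi_\tau)|$ for a short time $\tau$, which involve only an $L^2$ or $L^1$ norm of $g'$ (Section~\ref{sec:step});
\item a telescoping sum, in which the monotonicity of the flow of~\eqref{eq:xi} takes the place of a contraction property (Section~\ref{sec:proof}).
\end{itemize}
The lower bounds are proved in Section~\ref{sec:lower}, and Section~\ref{sec:avg} deals with averaging. Telescoping local errors is a classical method, see e.g.~\cite{SS}. The use of maximal functions to compare trajectories comes from Crippa and De Lellis~\cite{CDL}. The link between the derivative of a one-dimensional flow and the spectral gap is also well known, see e.g.~\cite{BJ}.

\section{Notation, assumptions and main results}\label{sec:not}

\subsection{Notation}

We write $x=(x^1,x_2^n)$ and $\wn=(\partial_2,\dots,\partial_n)$. Let $\varphi$ be the density of $X^1$ under $\mu$, let $\psi^\xi=\psi(\xi,\cdot)/\varphi(\xi)$ be the conditional densities, and let $F=-\beta^{-1}\ln\varphi$ be the free energy. As in~\cite{LLO}, we take for granted that $V$ and $\varphi$ are smooth, that $Z<\infty$, and that $\varphi$ can be differentiated under the integral sign, so that $b=F'$. We set
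$$
f(x)=b(x^1)-\partial_1V(x),\qquad D_t=X^1_t-\xi_t .
$$
The function $f(\xi,\cdot)$ has mean zero under $\psi^\xi$. We always take $X_0\sim\mu$. Then $X$ and $\xi$ are non-explosive, stationary and reversible, and both $X^1_t$ and $\xi_t$ have density $\varphi$.

For a function on $\R$, $\|\cdot\|_p$ is the norm of $L^p(\varphi)$. For a random variable, it is the norm of $L^p(\PP)$. The letters $C$ and $c$ denote positive numerical constants, which depend on none of $V$, $n$, $\beta$, $T$.

\subsection{Assumptions}

We use three of the four assumptions of~\cite{LLO}.
\begin{itemize}
\item[{\bf[H1]}] There is $\rho>0$ such that $\operatorname{Var}_{\psi^\xi}(v)\le\rho^{-1}\int|\wn v|^2\psi^\xi$ for all $\xi\in\R$ and $v\in H^1(\psi^\xi)$.
\item[{\bf[H2]}] $\kappa^2:=\int|\wn\partial_1V|^2\,d\mu<\infty$.
\item[{\bf[H3]}] There is $L_b\ge0$ such that $b'\ge-L_b$ on $\R$.
\end{itemize}
The small parameter is
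$$
\delta=\sqrt\beta\,\frac\kappa\rho .
$$
For some of the long time results, we also need a uniform control of the coupling.
\begin{itemize}
\item[{\bf[H4]}] There is $K>0$ such that $\big|\int f(\xi,\cdot)\,v\,\psi^\xi\big|\le K\int|\wn v|\,\psi^\xi$ for all $\xi\in\R$ and $v\in C^\infty_c(\R^{n-1})$. We then set $\delta_\infty=\sqrt\beta\,K$.
\end{itemize}

\begin{remark}\label{rem:H4}
If $\beta\wn^2V\ge\rho\,\mathrm{Id}$ and $\kappa_\infty=\sup|\wn\partial_1V|<\infty$, then {\rm[H1]}, {\rm[H2]} and {\rm[H4]} hold, with $K=\kappa_\infty/\rho$. Indeed, let $Q_t$ be the semigroup generated by $\widehat\Delta-\beta\wn V\cdot\wn$ at fixed $\xi$. Then $\int fv\,\psi^\xi=\int_0^\infty\!\int\wn Q_tf\cdot\wn v\,\psi^\xi\,dt$, and $|\wn Q_tf|\le e^{-\rho t}\kappa_\infty$ by the Bakry--\'Emery gradient bound~\cite{BGL}.
\end{remark}

\subsection{Main results}

\begin{proposition}\label{prop:main}
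Assume {\rm[H1]--[H3]}. For every $T>0$,
\begin{align}
\E\Big(\sup_{t\le T}|X^1_t-\xi_t|\Big)&\le C\,\delta\,\sqrt T\,(1+L_bT)^{3/2},\label{eq:sup}\\
\E|X^1_T-\xi_T|&\le C\,\delta\,\sqrt T\,(1+L_bT)^{1/2},\label{eq:fixed}\\
\E\Big(\sup_{t\le T}|X^1_t-\xi_t|^2\Big)&\le 32\,\delta^2\,T\,e^{2L_bT}.\label{eq:L2}
\end{align}
\end{proposition}

The next result shows that~\eqref{eq:sup} and~\eqref{eq:fixed} are optimal, and that~\eqref{eq:L2} must contain an exponential factor. Letting $L_b\to\infty$, it also shows that [H3] cannot be dropped from Proposition~\ref{prop:main}.

\begin{proposition}\label{prop:lower}
Let $\beta=1$.
\begin{itemize}
\item[(i)] For all $T>0$ and $L_b\ge0$, there is a potential on $\R^2$ satisfying {\rm[H1]--[H3]}, with $\delta>0$, such that
$$
\E\sup_{t\le T}|D_t|\ge c\,\delta\sqrt T\,(1+L_bT)^{3/2},\qquad \E|D_T|\ge c\,\delta\sqrt T\,(1+L_bT)^{1/2}.
$$
\item[(ii)] For each $p>1$ there is $c_p>0$ such that, for all $T\ge1$, some potential satisfying {\rm[H1]--[H3]} with $L_b=1$ and $\delta>0$ has $\|D_T\|_p\ge c_p\,\delta\,e^{c_pT}$.
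\item[(iii)] Take $n=3$ and the reaction coordinate $(x^1,x^2)$, with $b=\nabla F$ and the corresponding definitions of $\xi_t$, $D_t$, $\rho$ and $\kappa$. For all $T\ge1$, some potential with $|\nabla^2F|\le2$ and $0<\delta<\infty$ has $\E|D_T|\ge c\,\delta\,e^{cT}$.
\end{itemize}
\end{proposition}

We now turn to long times. Let $\sigma^2$ be the variance of $\varphi$. Let $\gamma\ge0$ be the spectral gap of~\eqref{eq:xi}, that is, the largest constant such that $\gamma\operatorname{Var}_\varphi(g)\le\beta^{-1}\|g'\|_2^2$ for all $g\in H^1(\varphi)$. We introduce the times
$$
\theta=\beta\sigma^2,\qquad \tau_0=\frac{\theta}{1+L_b\theta},\qquad t_\gamma=\min(t,1/\gamma).
$$

\begin{proposition}\label{prop:long}
Assume {\rm[H1]--[H3]} and $\sigma<\infty$. For every $t>0$,
\begin{equation}\label{eq:gap}
\E|X^1_t-\xi_t|\le C\,\delta\,\sqrt{t_\gamma\,(1+L_b\theta)} .
\end{equation}
If {\rm[H4]} holds as well, then
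\begin{equation}\label{eq:unif}
\sup_{t\ge0}\,\E|X^1_t-\xi_t|\le C\,\delta_\infty\sqrt{\theta\,(1+L_b\theta)} .
\end{equation}
\end{proposition}

For a metastable free energy, $1/\gamma$ is exponentially large in $\beta$, but it does not appear in~\eqref{eq:unif}. For instance, if $\wn^2V\ge\rho_0\,\mathrm{Id}$ with $\rho_0>0$, then by Remark~\ref{rem:H4} the right-hand side of~\eqref{eq:unif} can be taken to be $C(\kappa_\infty/\rho_0)\,\sigma\sqrt{1+\beta L_b\sigma^2}$. We do not claim that~\eqref{eq:gap} and~\eqref{eq:unif} are optimal.

The same argument bounds the probability that the two processes are ever in different wells. Let $m_s(x)$ be the mean at time $s$ of the solution to~\eqref{eq:xi} started from $x$.

\begin{corollary}\label{cor:wells}
Assume {\rm[H1]--[H4]} and $\sigma<\infty$. Let $x_-<x_+$, $r>0$, $T>0$, and set $\Gamma_T=\inf_{s\le T}\big(m_s(x_+)-m_s(x_-)\big)$. The probability that $[x_--r,x_++r]$ lies between $X^1_t$ and $\xi_t$ for some $t<T$ is at most
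$$
\frac{C\,\delta_\infty\sqrt{\theta(1+L_b\theta)}}{\Gamma_T}+4\Big(1+\frac T{\tau_0}\Big)\exp\Big(-\frac{r^2}{128\,\delta_\infty^2\tau_0}\Big).
$$
\end{corollary}

When $x_-$ and $x_+$ lie in different wells, $\Gamma_T$ measures how well the effective dynamics remembers its initial well up to time $T$. The corollary is thus aimed at times $T$ of the order of the transition time.

\begin{remark}
If $X_0$ has a density bounded by $m\psi$, all the upper bounds remain true after multiplication by $m$. This follows by conditioning on $X_0$, as in~\cite[Corollary~6]{LLO}.
\end{remark}

The idea of the proof is as follows. A Gronwall argument bounds the derivative of the flow of~\eqref{eq:xi} by $e^{L_bt}$, and we use this bound only over times $\tau\le1/L_b$. Over longer times, since the flow is monotone, the first moment of the error depends only on the \emph{expectation} of this derivative, which is $m_t'$. By the spectral theorem, $\|m_t'\|_2\le1$ whatever the free energy. The task is therefore to estimate the error made in one step by means of such a weak norm.

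In all the proofs we take $\beta=1$. This is no restriction, because $X_{\beta t}$ solves~\eqref{eq:X} with potential $\beta V$ at temperature $1$, and this change preserves $\delta^2T$, $\delta_\infty^2T$, $L_bT$, $\gamma T$ and $T/\theta$.

\section{A forward-backward decomposition and a Gronwall-type result}\label{sec:fb}

Subtracting~\eqref{eq:xi} from the first component of~\eqref{eq:X} gives
\begin{equation}\label{eq:D}
D_t=-\int_0^t\big(b(X^1_s)-b(\xi_s)\big)\,ds+I_t,\qquad I_t=\int_0^tf(X_s)\,ds .
\end{equation}

\subsection{Decomposition of $I_t$}

By [H1] and [H2], $f\in L^2(\mu)$. For $v\in C^\infty_c(\R^n)$, we apply the Cauchy--Schwarz inequality and [H1] to $f(\xi,\cdot)$ and $v(\xi,\cdot)$, and then integrate in $\xi$. This gives $|\int fv\,d\mu|\le\delta\|\wn v\|_{L^2(\mu)}$. By the Hahn--Banach theorem, there is a vector field $\Phi=(0,\Phi_2,\dots,\Phi_n)$ such that
\begin{equation}\label{eq:Phi}
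f=\dv_\mu\Phi:=\psi^{-1}\dv(\psi\Phi)\ \text{ in the sense of distributions},\qquad\|\Phi\|_{L^2(\mu)}\le\delta .
\end{equation}
Under [H4], we have $|\int fv\,d\mu|\le\delta_\infty\|\wn v\|_{L^1(\mu)}$, so we may instead choose a solution of $\dv_\mu\Phi=f$ with $\Phi_1=0$ and $|\Phi|\le\delta_\infty$ everywhere.

Fix $T>0$. By reversibility, $\overline X_s=X_{T-s}$ solves~\eqref{eq:X} with a Brownian motion $\overline W$ of its own filtration. Define
$$
M_t=\int_0^t\Phi(X_s)\cdot dW_s,\qquad \Mb_t=\int_0^t\Phi(\overline X_s)\cdot d\overline W_s,
$$
and let $M^*$ and $\Mb^*$ be the maxima of $|M|$ and $|\Mb|$ on $[0,T]$.

\begin{lemma}\label{lem:fb}
Almost surely, $I_t=-\big(M_t+\Mb_T-\Mb_{T-t}\big)/\sqrt2$ for all $t\le T$.
\end{lemma}

\begin{proof}
Let first $\Phi$ be any smooth field with compact support, and replace $f$ by $\dv_\mu\Phi$. Then the Stratonovich integral $\int_0^t\Phi(X_s)\circ dX_s$ equals $\sqrt2M_t+I_t$. Likewise,
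$$
\int_{T-t}^T\Phi(\overline X_s)\circ d\overline X_s=\sqrt2\,(\Mb_T-\Mb_{T-t})+I_t .
$$
These two integrals are limits of opposite trapezoidal sums, so they add up to zero. This is the claimed identity.

By stationarity and It\^o's isometry, both sides are continuous in $L^2(\PP)$ with respect to the $L^2(\mu)$ norms of $\Phi$ and $\dv_\mu\Phi$. Our field can be approximated in these norms by smooth fields with compact support: multiply it by a cutoff function $\chi$, use $\dv_\mu(\chi\Phi)=\chi f+\nabla\chi\cdot\Phi$, and mollify $\psi\chi\Phi$. Hence the identity holds for each $t$, and then for all $t$ by continuity.
\end{proof}

\subsection{A pathwise Gronwall lemma}

A pathwise bound of the following type, under [H3] alone, was left open in~\cite[Section~5]{LLO}. It follows from the last-zero argument that is familiar from the Skorokhod reflection problem.

\begin{lemma}\label{lem:gronwall}
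Under {\rm[H1]--[H3]}, almost surely,
\begin{equation}\label{eq:gronwall}
\sup_{t\le T}|D_t|\le e^{L_bT}\sup_{s,t\le T}|I_t-I_s|\le\sqrt2\,e^{L_bT}\big(M^*+\Mb^*\big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $D_t>0$, and let $s$ be the last zero of $D$ before $t$. On $[s,t]$ we have $X^1\ge\xi$, hence $b(X^1)-b(\xi)\ge-L_bD$. By~\eqref{eq:D}, $D_u\le L_b\int_s^uD_v\,dv+I_u-I_s$ for $u\in[s,t]$, and Gronwall's lemma bounds $D_t$. The case $D_t<0$ is symmetric. The second inequality follows from Lemma~\ref{lem:fb}.
\end{proof}

By Doob's inequality and~\eqref{eq:Phi}, $\|M^*\|_2$ and $\|\Mb^*\|_2$ are at most $2\delta\sqrt T$. This proves~\eqref{eq:L2}.

\section{Estimates on a single time step}\label{sec:step}

In this section we assume [H1]--[H3], we fix $\tau>0$ with $L_b\tau\le1$, and we set
$$
U=X^1_\tau,\qquad U'=\xi_\tau,\qquad\Delta=|U-U'| .
$$
Both $U$ and $U'$ have density $\varphi$, and $\|\Delta\|_2\le C\delta\sqrt\tau$ by~\eqref{eq:L2}. For $v\in H^1(\mu)$, the spectral theorem gives
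\begin{equation}\label{eq:incr0}
\E|v(X_\tau)-v(X_0)|^2\le2\tau\int|\nabla v|^2\,d\mu ,
\end{equation}
and the same holds for $\xi$ and $\varphi$. Since $X^1_0=\xi_0$, it follows that
\begin{equation}\label{eq:incr}
\|g(U)-g(U')\|_2\le2\sqrt{2\tau}\,\|g'\|_2\qquad\text{for all }g\in H^1(\varphi).
\end{equation}

\subsection{An estimate in terms of $\|g'\|_2$}

\begin{lemma}\label{lem:step2}
For every Lipschitz function $g\in L^2(\varphi)$,
$$
\E|g(U)-g(U')|\le C\,\delta\sqrt\tau\,\|g'\|_2 .
$$
\end{lemma}

\begin{proof}
Let $|x-x'|\le\sqrt\tau$, and suppose that $\varphi(x)\le\varphi(x')$. Since $F''\ge-L_b$, every $z$ between $x$ and $x'$ satisfies $F(z)\le F(x)+L_b\tau/8$, so that $\varphi(z)\ge e^{-1/8}\varphi(x)$. Therefore
$$
|g(x)-g(x')|\le\frac{e^{1/16}}{\sqrt{\varphi(x)}}\int_{|z-x|\le|x-x'|}|g'|\sqrt\varphi\;dz\le C\,|x-x'|\,k(x),
$$
where $k=\varphi^{-1/2}\mathcal M(|g'|\sqrt\varphi)$ and $\mathcal M$ is the Hardy--Littlewood maximal operator for the Lebesgue measure. Since $\mathcal M$ is bounded on $L^2(\R,dx)$, we have $\|k\|_2\le C\|g'\|_2$. Hence
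$$
\E\big(|g(U)-g(U')|\,1_{\Delta\le\sqrt\tau}\big)\le C\,\E\big(\Delta\,(k(U)+k(U'))\big)\le C\,\|\Delta\|_2\,\|g'\|_2 .
$$
On the complementary event, the Cauchy--Schwarz inequality, Chebyshev's inequality and~\eqref{eq:incr} give
$$
\E\big(|g(U)-g(U')|\,1_{\Delta>\sqrt\tau}\big)\le\frac{\|\Delta\|_2}{\sqrt\tau}\;2\sqrt{2\tau}\,\|g'\|_2 .
$$
Adding the two bounds proves the lemma.
\end{proof}

\subsection{An estimate in terms of $\|g'\|_1$}

Assume now [H4], and choose $\Phi$ with $|\Phi|\le\delta_\infty$. We use the martingales of Section~\ref{sec:fb} with $T=\tau$. Their brackets are at most $\delta_\infty^2\tau$. Since $\Phi_1=0$, $M$ is an integral against $W^2,\dots,W^n$ only. It is thus still a martingale if the whole path of $W^1$ is added to the initial $\sigma$-field. The martingale $\Mb$ is adapted to a filtration whose initial $\sigma$-field is generated by $X_\tau$. The exponential martingale inequality therefore gives, for all $s\ge0$,
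\begin{equation}\label{eq:subG}
\PP(M^*\ge s\mid X_0,W^1)\le2e^{-s^2/(2\delta_\infty^2\tau)},\qquad
\PP(\Mb^*\ge s\mid X_\tau)\le2e^{-s^2/(2\delta_\infty^2\tau)} .
\end{equation}
The point is that $U'$ is a function of $(X_0,W^1)$, while $U$ is a function of $X_\tau$.

\begin{lemma}\label{lem:step1}
Under {\rm[H4]}, for every Lipschitz function $g$,
$$
\E|g(U)-g(U')|\le C\,\delta_\infty\sqrt\tau\,\|g'\|_1 .
$$
\end{lemma}

\begin{proof}
Let $p(z)$ be the probability that $z$ lies between $U$ and $U'$. Since $\E|g(U)-g(U')|\le\int|g'|\,p\,dz$, it is enough to show that
\begin{equation}\label{eq:p}
p(z)\le C\,\delta_\infty\sqrt\tau\,\varphi(z)\qquad\text{for all }z\in\R .
\end{equation}
By symmetry we may assume that $b(z)\ge0$. From [H3],
\begin{equation}\label{eq:phi}
\varphi(z+s)\le\varphi(z)\exp\big(-b(z)s+s^2/(2\tau)\big)\qquad\text{for all }s\in\R .
\end{equation}

\noindent{\bf Step 1.} Let $h(x)=\min\big(1,(x-z)_+/\sqrt\tau\big)$ and $q=\int_0^{\sqrt\tau}\varphi(z+s)\,ds$. Then $\|1_{(z,\infty)}-h\|_2^2\le q$ and $\tau\|h'\|_2^2=q$. By the triangle inequality and~\eqref{eq:incr},
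$$
\sqrt{p(z)}=\|1_{U>z}-1_{U'>z}\|_2\le(2+2\sqrt2)\sqrt q .
$$
With~\eqref{eq:phi}, this gives $p(z)\le C\varphi(z)\min\big(\sqrt\tau,1/b(z)\big)$. Thus~\eqref{eq:p} holds if $\delta_\infty\ge1/8$, and also if $b(z)\delta_\infty\sqrt\tau\ge1$.

\medskip

\noindent{\bf Step 2.} Suppose that $\delta_\infty<1/8$ and $b(z)\delta_\infty\sqrt\tau<1$. If $z$ lies between $U$ and $U'$, then~\eqref{eq:gronwall} gives
$$
|U'-z|+|U-z|=\Delta\le4M^*+4\Mb^* .
$$
Hence $M^*\ge|U'-z|/4$ or $\Mb^*\ge|U-z|/4$. We apply~\eqref{eq:subG} to these two events, and then use~\eqref{eq:phi}:
\begin{align*}
p(z)&\le4\int_\R\varphi(z+s)\,e^{-s^2/(32\delta_\infty^2\tau)}\,ds
\le4\varphi(z)\int_\R e^{-b(z)s-s^2/(64\delta_\infty^2\tau)}\,ds\\
&=32\sqrt\pi\;\delta_\infty\sqrt\tau\,\varphi(z)\,e^{16\,b(z)^2\delta_\infty^2\tau}.
\end{align*}
The last exponential is at most $e^{16}$, and~\eqref{eq:p} follows.
\end{proof}

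\section{Proof of Propositions~\ref{prop:main} and~\ref{prop:long}}\label{sec:proof}

\subsection{Propagation of the local errors}

Let $\Xi_{s,t}(x)$ be the value at time $t$ of the solution to~\eqref{eq:xi}, driven by $W^1$, which starts from $x$ at time $s$. By [H3] and uniqueness, this flow is globally defined, and $\Xi_{s,t}$ is nondecreasing and $e^{L_b(t-s)}$-Lipschitz. Let $P_sg=\E\,g(\Xi_{0,s}(\cdot))$ be the associated semigroup. It preserves the class of nondecreasing Lipschitz functions in $L^2(\varphi)$. It is self-adjoint on $L^2(\varphi)$, with Dirichlet form $\|g'\|_2^2$, so that
\begin{equation}\label{eq:contr}
\|(P_sg)'\|_2\le\|g'\|_2 .
\end{equation}

Let $T=N\tau$, with $N$ an integer and $L_b\tau\le1$, and let $t_k=k\tau$. For $1\le k\le N$, set
$$
U_k=X^1_{t_k},\qquad U_k'=\Xi_{t_{k-1},t_k}(X^1_{t_{k-1}}),\qquad
R_k=g\big(\Xi_{t_k,T}(U_k)\big)-g\big(\Xi_{t_k,T}(U'_k)\big).
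$$
By the flow property,
\begin{equation}\label{eq:tele}
R_1+\dots+R_k=g\big(\Xi_{t_k,T}(X^1_{t_k})\big)-g(\xi_T).
\end{equation}
For $k=N$, this sum equals $g(X^1_T)-g(\xi_T)$.

\begin{lemma}\label{lem:tele}
Assume {\rm[H1]--[H3]}, and let $g\in L^2(\varphi)$ be nondecreasing and Lipschitz. Then
$$
\sum_{k=1}^N\E|R_k|\le C\,\delta\sqrt\tau\sum_{j=0}^{N-1}\|(P_{j\tau}g)'\|_2 .
$$
Under {\rm[H4]}, the same holds with $\delta_\infty$ and $\|\cdot\|_1$ in place of $\delta$ and $\|\cdot\|_2$.
\end{lemma}

\begin{proof}
The random map $g\circ\Xi_{t_k,T}$ is nondecreasing, so $|R_k|=\operatorname{sgn}(U_k-U_k')\,R_k$. This map is independent of $(U_k,U_k')$, and its mean is the nondecreasing function $P_{T-t_k}g$. Conditioning on $(U_k,U_k')$, we obtain
$$
\E|R_k|=\E\big|P_{T-t_k}g(U_k)-P_{T-t_k}g(U_k')\big| .
$$
By stationarity, $(U_k,U_k')$ has the same law as $(U,U')$. It remains to apply Lemma~\ref{lem:step2} or Lemma~\ref{lem:step1} to $P_{T-t_k}g$.
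\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

The bound~\eqref{eq:L2} was proved in Section~\ref{sec:fb}. Take $N=1+\lfloor L_bT\rfloor$, $\tau=T/N$ and $g(x)=\max(-A,\min(x,A))$, for which $\|g'\|_2\le1$. By~\eqref{eq:contr},~\eqref{eq:tele} and Lemma~\ref{lem:tele},
$$
\E|g(X^1_T)-g(\xi_T)|\le C\,\delta\sqrt\tau\,N\le C\,\delta\sqrt{T(1+L_bT)} .
$$
Letting $A\to\infty$ gives~\eqref{eq:fixed} by monotone convergence.

For $t\in[t_k,t_{k+1}]$, the Lipschitz bound on the flow gives
$$
|D_t|\le\big|X^1_t-\Xi_{t_k,t}(X^1_{t_k})\big|+e\,|D_{t_k}| .
$$
By stationarity and~\eqref{eq:L2}, the supremum of the first term over $[t_k,t_{k+1}]$ has mean at most $C\delta\sqrt\tau$. The second term is bounded by~\eqref{eq:fixed} at time $t_k$. Summing over the $N\le1+L_bT$ intervals gives~\eqref{eq:sup}. \qed

\subsection{Proof of Proposition~\ref{prop:long} and Corollary~\ref{cor:wells}}

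Since $\sigma<\infty$, we may take $g(x)=x$, so that $P_sg=m_s$. Recall that $\theta=\sigma^2$ when $\beta=1$. Let $\nu$ be the spectral measure of $g-\int g\varphi$ for the opposite of the generator of $P_s$. It is supported in $[\gamma,\infty)$, it has mass $\sigma^2$, and $\int\lambda\,d\nu=\|g'\|_2^2=1$. In particular $\sigma^2\le1/\gamma$. Since $m_s'\ge0$ and $g'=1$,
$$
\|m_s'\|_1=\int m_s'\,g'\,\varphi=\int\lambda e^{-\lambda s}\,d\nu,\qquad
\|m_s'\|_2^2=\int\lambda e^{-2\lambda s}\,d\nu\le e^{-\gamma s}\,\|m_s'\|_1 .
$$
Thus $s\mapsto\|m_s'\|_1$ is nonincreasing, equals $1$ at $s=0$, and has integral at most $\sigma^2$ over $(0,\infty)$.

Take $N=\lceil T/\tau_0\rceil$ and $\tau=T/N$. Then $\tau\le\tau_0$, hence $L_b\tau\le1$ and $\tau\le\sigma^2\le1/\gamma$. It follows that
$$
\sum_{j<N}\|m_{j\tau}'\|_1\le1+\frac{\sigma^2}\tau\le\frac{2\sigma^2}\tau,\qquad
\sum_{j<N}e^{-\gamma j\tau}\le\min\Big(N,1+\frac1{\gamma\tau}\Big)\le\frac{2T_\gamma}\tau ,
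$$
where $T_\gamma=\min(T,1/\gamma)$. By the Cauchy--Schwarz inequality, $\sum_{j<N}\|m_{j\tau}'\|_2\le2\sigma\sqrt{T_\gamma}/\tau$. If $N\ge2$, then $\tau\ge\tau_0/2$, so $\sigma^2/\tau\le2(1+L_b\sigma^2)$. Lemma~\ref{lem:tele} then gives
\begin{equation}\label{eq:sumR}
\sum_k\E|R_k|\le C\,\delta\sqrt{T_\gamma(1+L_b\sigma^2)},\qquad
\sum_k\E|R_k|\le C\,\delta_\infty\,\sigma\sqrt{1+L_b\sigma^2},
\end{equation}
the second bound under [H4]. If $N=1$, the sums in Lemma~\ref{lem:tele} equal $1$ and $\tau=T=T_\gamma\le\sigma^2$, so~\eqref{eq:sumR} holds too. In view of~\eqref{eq:tele}, this proves Proposition~\ref{prop:long}.

\medskip

For the corollary, set $\widetilde\xi_t=\Xi_{t_k,t}(X^1_{t_k})$ for $t\in[t_k,t_{k+1})$. This process is adapted and right-continuous. Let $S$ be the first time at which $[x_-,x_+]$ lies between $\widetilde\xi_t$ and $\xi_t$. If the event in the corollary occurs, then either $S<T$ or $\sup_{t<T}|X^1_t-\widetilde\xi_t|>r$.

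By~\eqref{eq:gronwall} and~\eqref{eq:subG}, applied on each of the $N$ intervals, the second alternative has probability at most $4N\exp(-r^2/(128\delta_\infty^2\tau))$.

On $\{t_k\le S<t_{k+1}\}$, the identity~\eqref{eq:tele} gives $\Xi_{S,T}(\widetilde\xi_S)-\Xi_{S,T}(\xi_S)=R_1+\dots+R_k$. By the strong Markov property and the monotonicity of the flow,
$$
\Gamma_T\,\PP(S<T)\le\E\Big(\big|\Xi_{S,T}(\widetilde\xi_S)-\Xi_{S,T}(\xi_S)\big|\,1_{S<T}\Big)\le\sum_k\E|R_k| .
$$
The corollary now follows from~\eqref{eq:sumR}. \qed

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

\subsection{A family of examples}

Let $d\in\{1,2\}$, and let $F_0:\R^d\to\R$ be smooth and $2\pi$-periodic in each variable, with $|\nabla^2F_0|\le1$. For $0<\eta\le1$ and $(x,y)\in\R^d\times\R$, we set
$$
V_\eta(x,y)=F_0(x)+\frac\eta2|x|^2+\frac{(y-\eta x^1)^2}{2\eta},
$$
and we take $x$ as the reaction coordinate. Up to a constant, the free energy is $F=F_0+\eta|x|^2/2$. Moreover $\rho=1/\eta$, $\kappa=1$ and $\delta=\eta$.

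Let $\zeta$ be the stationary solution on the torus to $d\zeta_t=-\nabla F_0(\zeta_t)\,dt+\sqrt2\,dW_t$. Define $J_{s,t}$ by $\partial_tJ_{s,t}=-\nabla^2F_0(\zeta_t)J_{s,t}$ and $J_{s,s}=\mathrm{Id}$. With $\ee$ the first basis vector, set
$$
\Sigma_t=\Big(\int_0^t|J_{s,t}\ee|^2\,ds\Big)^{1/2}.
$$

\begin{lemma}\label{lem:lin}
For all $T>0$ and $p\ge1$,
$$
\liminf_{\eta\to0}\delta^{-1}\|D_T\|_p\ge\|\Sigma_T\|_p,\qquad
\liminf_{\eta\to0}\delta^{-1}\,\E\sup_{t\le T}|D_t|\ge\E\sup_{t\le T}\Sigma_t .
$$
\end{lemma}

\begin{proof}
Let $Y$ be the last component of $X$, and let $B$ be the last component of the Brownian motion. Here $f=(y-\eta x^1)\ee$, so the equation for $Y$ gives
$$
I_t=\eta E_t,\qquad E_t=\big(\sqrt2B_t-(Y_t-Y_0)\big)\ee .
$$
Under $\mu$, $y-\eta x^1$ is a centred Gaussian variable of variance $\eta$. With~\eqref{eq:incr0}, this gives $\|Y_t-Y_0\|_2\le2\sqrt\eta+\eta\sqrt{2t}$, which tends to zero.

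Let $H_s=\int_0^1\nabla^2F(\xi_s+\lambda D_s)\,d\lambda$, so that $|H_s|\le2$. Let $J^\eta$ be defined like $J$, with $H_t$ in place of $\nabla^2F_0(\zeta_t)$. Solving~\eqref{eq:D}, we get
\begin{equation}\label{eq:lin}
\eta^{-1}D_t=E_t-\int_0^tJ^\eta_{s,t}H_sE_s\,ds .
\end{equation}
In particular, $\|D_t\|_2\to0$.

Let $\zeta^\eta$ solve the equation for $\zeta$ in $\R^d$, with the initial condition and the noise of $\xi$. It is independent of $B$. Since $\|\eta\,\xi_s\|_2\le C\sqrt\eta$, Gronwall's lemma gives $\|\xi_t-\zeta^\eta_t\|_2\to0$. Hence $H_t-\nabla^2F_0(\zeta^\eta_t)\to0$ in $L^2(\PP)$. Finally, the law of $\xi_0$ modulo $2\pi$ converges in total variation to that of $\zeta_0$. Passing to the limit in~\eqref{eq:lin} and integrating by parts, we see that the finite-dimensional distributions of $D/\eta$ converge to those of the continuous process
$$
G_t=\sqrt2\int_0^tJ_{s,t}\ee\,dB_s,\qquad\text{with $B$ independent of $\zeta$.}
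$$

Given $\zeta$, $G_t$ is a centred Gaussian vector with second moment $2\Sigma_t^2$. Therefore $\E(|G_t|\mid\zeta)\ge(2/\sqrt\pi)\,\Sigma_t\ge\Sigma_t$. Both claims follow from Fatou's lemma and Jensen's inequality. For the second claim, we apply them first to the maximum over a finite set of times.
\end{proof}

\subsection{Scalar reaction coordinates}

For $F_0=0$, [H3] holds for every $L_b\ge0$, and $\Sigma_T=\sqrt T$. This proves (i) when $L_bT$ is at most any given constant $T_0$. Replacing $V$ by $V(\cdot/\ell)$ preserves $\delta$, divides $L_b$ by $\ell^2$, and changes $D_t$ into $\ell D_{t/\ell^2}$. To finish the proof of (i), it is thus enough to take $L_b=1$ and to find $F_0$ such that
\begin{equation}\label{eq:goal}
\E\,\Sigma_T\ge cT\qquad\text{and}\qquad\E\sup_{t\le T}\Sigma_t\ge cT^2\qquad\text{for }T\ge T_0 .
\end{equation}

We take $F_0(x)=\cos x$. Then $J_{s,t}=\exp(-\int_s^tF_0''(\zeta_u)\,du)$, so $\ln J_{s,t}$ is $1$-Lipschitz in $s$, and
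\begin{equation}\label{eq:SJ}
\Sigma_t\ge e^{-1}\max_{s\le t}J_{s,t}\qquad\text{for }t\ge1 .
\end{equation}
Consider the martingale
$$
\cE_t=\exp\Big(\sqrt2\int_0^tF_0'(\zeta_u)\,dW_u-\int_0^tF_0'(\zeta_u)^2\,du\Big).
$$
It\^o's formula for $F_0(\zeta_t)$ gives
\begin{equation}\label{eq:JE}
J_{s,t}=e^{F_0(\zeta_s)-F_0(\zeta_t)}\,\cE_t/\cE_s\ge e^{-2}\,\cE_t/\cE_s .
\end{equation}
From any starting point $x$, the variable $\cE_1$ is not constant, so $\E^x\cE_1^{1/2}<1<\E^x\cE_1^p$ for $p>1$. These expectations are continuous and periodic in $x$. By the Markov property, there are $c_0,c_p'>0$ such that
$$
\E\,\cE_T^{1/2}\le e^{-c_0\lfloor T\rfloor},\qquad\E\,\cE_T^p\ge e^{c_p'\lfloor T\rfloor}.
$$
The second bound, together with~\eqref{eq:SJ},~\eqref{eq:JE} and Lemma~\ref{lem:lin}, proves (ii). The first bound implies that $\cE_t\to0$ almost surely. We set $k=\lfloor c_0\lfloor T\rfloor\rfloor$, so that $\E\,\cE_T^{1/2}\le e^{-k}$. We take $T_0$ so large that $k\ge8$ and $k\ge c_0T/2$ for $T\ge T_0$.

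\medskip

\noindent{\bf The error at time $T$.} By optional stopping, $\PP(\sup_{t\ge0}\cE_t\ge r)=1/r$ for $r\ge1$. Since $\cE^{1/2}$ is a supermartingale, $\PP(\sup_{t\ge T}\cE_t\ge r)\le r^{-1/2}e^{-k}$. Hence
$$
\PP\Big(\max_{t\le T}\cE_t\ge r\Big)\ge\frac1{2r}\qquad\text{for }1\le r\le e^k,
$$
and so $\E\max_{t\le T}\cE_t\ge k/2$. Since $\zeta$ is reversible, $\max_{s\le T}J_{s,T}$ has the same law as $\max_{t\le T}J_{0,t}$. The first bound in~\eqref{eq:goal} now follows from~\eqref{eq:SJ} and~\eqref{eq:JE}.

\medskip

\noindent{\bf The supremum in time.} Let $S_j$ be the first time at which $\cE=e^{-j}$, and let $k\le r\le e^{k/2}$. Conditionally on the past at time $S_j$, the martingale $\cE$ reaches $re^{-j}$ before time $S_{j+1}$ with probability
$$
\frac{1-e^{-1}}{r-e^{-1}}\ge\frac1{2r}.
$$
This happens for some $j\in\{0,\dots,k-1\}$ with probability at least $1-e^{-k/(2r)}\ge k/(4r)$. On the other hand, $\PP(S_k>T)\le\PP(\cE_T>e^{-k})\le e^{-k/2}$. Therefore
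$$
\PP\Big(\max_{s\le t\le T}\cE_t/\cE_s\ge r\Big)\ge\frac k{4r}-e^{-k/2}\ge\frac k{8r}.
$$
Integrating over $r\in[k,e^{k/2}]$, we obtain
$$
\E\max_{s\le t\le T}\cE_t/\cE_s\ge\frac k8\Big(\frac k2-\ln k\Big)\ge cT^2 .
$$
Since $J_{s,t}\le e$ for $t\le1$, the bounds~\eqref{eq:SJ} and~\eqref{eq:JE} give the second bound in~\eqref{eq:goal}, after increasing $T_0$ if necessary. This proves (i).

\subsection{A two-dimensional reaction coordinate}

Take $F_0(x)=\alpha\big(\cos x^1+\cos(x^1+x^2)\big)$, with $\alpha>0$ small. The Hessians of $F_0$ at $(0,\pi/2)$ and at $(\pi/2,-\pi/2)$ have no common eigenvector.

Let $L_0=\Delta-\nabla F_0\cdot\nabla$. Since $\nabla F_0\,e^{-F_0}$ has mean zero on the torus, the cell problem $L_0\chi=\nabla F_0$ has a smooth periodic solution $\chi:\R^2\to\R^2$. By Schauder estimates, we can fix $\alpha$ so small that $|\nabla\chi|\le1/2$. The map $x\mapsto x+\chi(x)$ is $L_0$-harmonic, and its Jacobian matrix $A(x)$ is periodic and invertible. Evaluating this map along the solution started from $x$ gives a martingale. Differentiating with respect to $x$ in a direction $v\ne0$, we find that
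$$
Q_t=A(\zeta_t)J_{0,t}v
$$
is a martingale, and it never vanishes.

We claim that $\E^x|Q_1|>|Q_0|$. If not, equality holds in Jensen's inequality. Then $Q_1$ is almost surely a positive multiple of $Q_0$, and so is $Q_t$ for $t\le1$. Thus
$$
\frac{J_{0,t}v}{|J_{0,t}v|}=u(\zeta_t),\qquad\text{where }u=\frac{A^{-1}Q_0}{|A^{-1}Q_0|}.
$$
The left-hand side is $C^1$ in $t$, so the quadratic variation of $u(\zeta_t)$ vanishes. Since $\zeta_t$ has a positive density for $t>0$, the smooth function $u$ is constant. Then $J_{0,t}v$ stays parallel to $u$, and the equation for $J$ shows that $u$ is an eigenvector of $\nabla^2F_0$ at every point. This is a contradiction.

By continuity, compactness and homogeneity in $v$, there is $\lambda>1$ such that $\E^x|Q_1|\ge\lambda|Q_0|$ for all $x$ and $v$. By the Markov property, and since $|Q_t|$ is a submartingale, $\E|J_{s,t}\ee|\ge c\lambda^{t-s}$. For $T\ge1$, it follows that
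$$
\E\,\Sigma_T\ge\int_0^1\E|J_{s,T}\ee|\,ds\ge c\lambda^{T-1}.
$$
Lemma~\ref{lem:lin} then gives (iii). \qed

\section{Application: averaging over long times}\label{sec:avg}

For $\eps>0$, consider the slow-fast system of~\cite[Section~7]{LLO}:
\begin{equation}\label{eq:Xeps}
\left\{
\begin{aligned}
dX^{\eps,1}_t&=-\partial_1V(X^\eps_t)\,dt+\sqrt{2\beta^{-1}}\,dW^1_t,\\
dX^{\eps,i}_t&=-\eps^{-1}\partial_iV(X^\eps_t)\,dt+\sqrt{2\beta^{-1}\eps^{-1}}\,dW^i_t,\qquad 2\le i\le n,
\end{aligned}
\right.
\end{equation}
with $X^\eps_0\sim\mu$. Its averaged dynamics is~\eqref{eq:xi}, started from $X_0^{\eps,1}$.

\begin{proposition}
Propositions~\ref{prop:main} and~\ref{prop:long} and Corollary~\ref{cor:wells} hold for $X^{\eps,1}$ in place of $X^1$, with $\sqrt\eps\,\delta$ and $\sqrt\eps\,\delta_\infty$ in place of $\delta$ and $\delta_\infty$. In particular, under {\rm[H1]--[H3]},
$$
\E\Big(\sup_{t\le T}|X^{\eps,1}_t-\xi_t|\Big)\le C\sqrt{\beta\eps}\;\frac\kappa\rho\,\sqrt T\,(1+L_bT)^{3/2}.
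$$
If in addition $\gamma>0$, or if {\rm[H4]} holds and $\sigma<\infty$, then $\sup_{t\ge0}\E|X^{\eps,1}_t-\xi_t|=O(\sqrt\eps)$.
\end{proposition}

\begin{proof}
The process $(X^{\eps,1},\sqrt\eps\,X^{\eps,2},\dots,\sqrt\eps\,X^{\eps,n})$ is a stationary solution to~\eqref{eq:X} for the potential $V(x^1,x_2^n/\sqrt\eps)$. This potential has the same $\varphi$ and $b$ as $V$. It satisfies the assumptions with $\rho/\eps$, $\kappa/\sqrt\eps$ and $\sqrt\eps\,K$ in place of $\rho$, $\kappa$ and $K$, so the results of Section~\ref{sec:not} apply to it. For the last statement, recall that $\gamma>0$ implies $\sigma<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL}
D.~Bakry, I.~Gentil and M.~Ledoux.
\newblock {\em Analysis and Geometry of Markov Diffusion Operators}.
\newblock Springer, 2014.

\bibitem{BJ}
M.~Bonnefont and A.~Joulin.
\newblock Intertwining relations for one-dimensional diffusions and application to functional inequalities.
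\newblock {\em Potential Anal.}, 41:1005--1031, 2014.

\bibitem{CDL}
G.~Crippa and C.~De Lellis.
\newblock Estimates and regularity results for the DiPerna--Lions flow.
\newblock {\em J. Reine Angew. Math.}, 616:15--46, 2008.

\bibitem{CDGOS}
D.~Crisan, P.~Dobson, B.~Goddard, M.~Ottobre and I.~Souttar.
\newblock Poisson equations with locally-Lipschitz coefficients and uniform in time averaging for stochastic differential equations via strong exponential stability.
\newblock arXiv:2204.02679.

\bibitem{LL}
F.~Legoll and T.~Leli\`evre.
\newblock Effective dynamics using conditional expectations.
\newblock {\em Nonlinearity}, 23:2131--2163, 2010.

\bibitem{LLO}
F.~Legoll, T.~Leli\`evre and S.~Olla.
\newblock Pathwise estimates for an effective dynamics.
\newblock {\em Stochastic Process. Appl.}, 127(9):2841--2863, 2017. arXiv:1605.02644.

\bibitem{LLS}
F.~Legoll, T.~Leli\`evre and U.~Sharma.
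\newblock Effective dynamics for non-reversible stochastic differential equations: a quantitative study.
\newblock {\em Nonlinearity}, 32:4779--4816, 2019.

\bibitem{LZ}
T.~Leli\`evre and W.~Zhang.
\newblock Pathwise estimates for effective dynamics: the case of nonlinear vectorial reaction coordinates.
\newblock {\em Multiscale Model. Simul.}, 17(3):1019--1051, 2019.

\bibitem{LyZhang}
T.J.~Lyons and T.S.~Zhang.
\newblock Decomposition of Dirichlet processes and its application.
\newblock {\em Ann. Probab.}, 22(1):494--524, 1994.

\bibitem{LyZheng}
T.J.~Lyons and W.A.~Zheng.
\newblock A crossing estimate for the canonical process on a Dirichlet space and a tightness result.
\newblock {\em Ast\'erisque}, 157--158:249--271, 1988.

\bibitem{Pepin}
B.~Pepin.
\newblock Towards a quantitative averaging principle for stochastic differential equations.
\newblock arXiv:1709.05240.

\bibitem{SS}
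K.~Schuh and I.~Souttar.
\newblock Conditions for uniform in time convergence: applications to averaging, numerical discretisations and mean-field systems.
\newblock arXiv:2412.05239.

\end{thebibliography}

\end{document}
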